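\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\hR}{\widehat R}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Exact scaling of correlation integrals\\ for the Lorenz attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the correlation integral of the classical Lorenz attractor is asymptotic to a constant multiple of a power of the radius, so there is no lacunarity at small scales. The same holds for correlation integrals of every order $q>1$, and we identify the scaling limit of close pairs of points.
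\end{abstract}

\section{Introduction}
\label{sec:intro}

The dimension of a strange attractor is usually measured by the method of Grassberger and Procaccia~\cite{GP83}, see also~\cite{HP83,Pesin93}. Given the SRB measure $\mu$, one forms the correlation integrals
\[
C_q(r)=\int\mu(B(p,r))^{q-1}\,d\mu(p),\qquad q>1,
\]
and fits a power law
\begin{equation}\label{eq:law}
C_q(r)\sim c_q\,r^{(q-1)D_q}\quad\text{as $r\to0$.}
\end{equation}
Here $C_2(r)$ is the probability that two independent points lie within distance $r$ of each other. One of the original examples in~\cite{GP83} is the Lorenz system
\begin{equation}\label{eq:Lorenz}
\dot x_1=10(x_2-x_1),\qquad \dot x_2=28x_1-x_2-x_1x_3,\qquad \dot x_3=x_1x_2-\tfrac83x_3,
\end{equation}
where the fit gives $D_2\approx2.05$.

It was soon noticed that~\eqref{eq:law} can fail even when the exponent is well defined, since the prefactor may oscillate in $\log r$ forever~\cite{BP84,BFSTV87}. This is known as lacunarity, and it occurs already for the middle-third Cantor measure. The estimator of Takens~\cite{Takens85} for $D_2$ is derived from the power law, see also~\cite{BBD99}, and Theiler~\cite{Theiler88} showed that it is sensitive to lacunarity. So the question is whether~\eqref{eq:law} is true for the attractors to which it is applied.

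Rigorous work on attractors has dealt with exponents. The dimension spectrum of conformal Axiom~A flows is computed in~\cite{PS01}. For Lorenz flows, exact dimensionality is proved in~\cite{GalPac10}, and Caby and Gianfelice~\cite{CG23} obtain the information dimension and a lower bound for the generalised dimensions. Statements of this kind allow errors $r^{o(1)}$ and cannot detect lacunarity. Asymptotics with a constant are known for self-similar measures by classical renewal theory~\cite{LW93,Olsen13}, and Lalley~\cite{Lalley89} developed the corresponding theory for conformal repellers. These arguments use that small balls are mapped to approximate balls. The Lorenz flow is not conformal, has no finite Markov partition in general, and has unbounded distortion near its equilibrium. We know of no earlier proof of~\eqref{eq:law} for a singular hyperbolic attractor with an equilibrium.

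In this paper, we prove~\eqref{eq:law} for~\eqref{eq:Lorenz} and all $q>1$. We pull a ball of radius $r$ back until it becomes a thin tube around a stable leaf. This turns $C_q(r)$ into a renewal sum in which stable contraction plays the role of time. The sum is dominated by orbits that are exponentially rare for $\mu$, so an inducing scheme with exponential tails is not enough. Instead we construct a scheme whose branches proliferate at an arbitrarily small exponential rate. The equilibrium then works in our favour, since it rules out the lattice case of the renewal theorem.

Section~\ref{sec:setup} describes the class of flows and contains the main result, Theorem~\ref{thm:main}, together with its consequences. The proofs occupy Section~\ref{sec:proof}.

\paragraph{Notation}
The letters $c,C$ denote positive constants that may change from line to line. We write $A\ll B$ or $A=O(B)$ when $|A|\le CB$, and $A\asymp B$ when $A\ll B\ll A$. For a function $\phi$ on the phase space of a map, $\phi_n$ is its $n$th Birkhoff sum.

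\section{Setup and main result}
\label{sec:setup}

We work with geometric Lorenz attractors~\cite{GW79} that have a smooth stable foliation. Let $G$ be a $C^\infty$ vector field on $\R^3$ with flow $Z_t$ and attractor $\Lambda$. Suppose that the only equilibrium in $\Lambda$ is $0$, with eigenvalues $\lambda_1<\lambda_2<0<-\lambda_2<\lambda_3$. Set $\alpha=-\lambda_2/\lambda_3$ and $\beta=-\lambda_1/\lambda_3$.

\paragraph{Singular hyperbolicity}
We assume that there is a continuous invariant splitting $T_\Lambda\R^3=E^s\oplus E^{cu}$ with $\dim E^s=1$ and $G\in E^{cu}$. The bundle $E^s$ is required to be tangent to an invariant, uniformly contracted, $C^{1+\eta}$ foliation of a neighbourhood of $\Lambda$, for some $\eta>0$. Define
\[
\tau_t=-\log\|DZ_t|E^s\|,\qquad J_t=e^{\tau_t}\det DZ_t .
\]
Then $J_t$ is the Jacobian of $DZ_t$ on $\R^3/E^s$, and $J_t\asymp|\det DZ_t|E^{cu}|$. Contraction of $E^s$ and expansion of area in $E^{cu}$ mean that
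\begin{equation}\label{eq:SH}
\tau_t\ge ct-C,\qquad \log J_t\ge ct-C\qquad\text{on $\Lambda$ for $t\ge0$.}
\end{equation}

\paragraph{Poincar\'e map}
We assume that the trapping region contains a cross-section $\Sigma$ that meets every orbit in $\Lambda\setminus\{0\}$. It carries $C^{1+\eta}$ coordinates $(x,y)\in[-a,a]\times[-1,1]$, $a>1$, in which the local weak stable leaves cut $\Sigma$ in vertical lines. The set $\Lambda\cap\Sigma$ lies in $\{|y|<1\}$ and projects onto $I=[-1,1]$. The line $x=0$ flows into the equilibrium. Elsewhere, there is a first return time $h$ and a first return map $P(x,y)=(f(x),g(x,y))$. Write $P^n=(f^n,g^{(n)})$. We require that
\begin{itemize}
\item[(i)] $f'>0$, $\partial_yg>0$, $f(0\pm)=\mp1$ and $-1<f(-1)<0<f(1)<1$;\footnote{The outer inequalities are automatic, since $f$ is expanding and maps $[-a,a]$ into itself. So are the inner ones when the flow has the symmetry of~\eqref{eq:Lorenz}.}
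\item[(ii)] $(f^n)'\ge c\lambda_0^n$, $\partial_yg^{(n)}\le C\lambda_0^{-n}$ and $|\partial_xg|\le Cf'$, where $\lambda_0>1$;
\item[(iii)] $\log f'-(\alpha-1)\log|x|$ and $\log\partial_yg-\beta\log|x|$ are $\eta$-H\"older on $\{x>0\}$ and on $\{x<0\}$;
\item[(iv)] for each open interval $U\subset I$, there exists $k$ with $f^kU\supset(0,1)$.
\end{itemize}
There is a unique $P$-invariant probability measure $\nu$ whose projection to $I$ has a density $\rho$. The SRB measure $\mu$ is the suspension of $\nu$, normalised by $\bar h=\int h\,d\nu$; see~\cite{APPV09,AMV15}.

\paragraph{Lyapunov exponents}
For an invariant probability measure $m$ on $\Lambda$, let $\chi^u(m)=\int\log J_1\,dm$ and $\chi^s(m)=\int\tau_1\,dm$. Our last assumption is that
\begin{equation}\label{eq:Leonov}
\frac{\chi^u(\mu)}{\chi^s(\mu)}\le\frac{\chi^u(\delta_0)}{\chi^s(\delta_0)}=\frac{1-\alpha}{\beta}.
\end{equation}

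\begin{rmk}
These assumptions hold for~\eqref{eq:Lorenz}. For the geometric structure we rely on the computer-assisted theorem of Tucker~\cite{Tucker02}, in the form recorded in~\cite[Section~2]{AMV15}, and on the smoothness of the foliation proved in~\cite{AM17}. The bound on $\partial_xg$ comes from the invariant cone field. By~\cite[Lemma~2.1]{AMV15}, the first function in~(iii) is H\"older on each half of $\Sigma$, and so is $h+\lambda_3^{-1}\log|x|$. By Liouville's formula, $f'\partial_yg$ equals $e^{(\lambda_1+\lambda_2+\lambda_3)h}$ up to a positive H\"older factor, and this gives the rest of~(iii). Finally, Leonov's formula~\cite[Theorem~4]{LKKK16} states that the Lyapunov dimension at every point of the global attractor of~\eqref{eq:Lorenz} is at most its value $2+(1-\alpha)/\beta$ at the origin. At a $\mu$-typical point, this is~\eqref{eq:Leonov}.
\end{rmk}

For $q>1$, define
\begin{equation}\label{eq:sq}
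s_q=\sup\Big\{s:\int_0^\infty\!\!\int_\Lambda J_t^{1-q}e^{s\tau_t}\,d\mu\,dt<\infty\Big\},
\qquad D_q=2+\frac{s_q}{q-1}.
\end{equation}
Note that $s_q>0$ by~\eqref{eq:SH}. Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that the assumptions above hold, as they do for the classical Lorenz attractor.
\begin{itemize}
\item[(a)] For every $q>1$, there exists $c_q\in(0,\infty)$ such that
\[
C_q(r)\sim c_q\,r^{(q-1)D_q}\quad\text{as $r\to0$.}
\]
\item[(b)] There is a finite nonzero measure $\kappa$ on $\Lambda$ such that
\[
\lim_{r\to0}r^{-D_2}\!\iint\Phi\Big(p,\frac{p'-p}{r}\Big)d\mu(p')\,d\mu(p)
=\int_\Lambda\int_{\R^3}\frac{\Phi(p,v)}{\dist(v,E^{cu}_p)^{3-D_2}}\,dv\,d\kappa(p)
\]
for all continuous $\Phi:\Lambda\times\R^3\to\R$ with compact support.
\end{itemize}
\end{thm}

In practice, distances are often measured in reconstructed coordinates and in the maximum norm. The next result covers this, and shows that the quantity computed by the Takens estimator converges to $1/D_2$ as the cutoff tends to zero.

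\begin{cor}\label{cor:Takens}
Let $\Psi$ be a $C^1$ embedding of a neighbourhood of $\Lambda$ in a finite-dimensional normed space, and let $\Delta(p,p')=\|\Psi(p)-\Psi(p')\|$. Then there exists $c_\Psi\in(0,\infty)$ such that $(\mu\times\mu)(\Delta<r)\sim c_\Psi r^{D_2}$. Moreover,
\[
\lim_{r\to0}{\mathbb E}_{\mu\times\mu}\big(\log(r/\Delta)\,\big|\,\Delta<r\big)=1/D_2.
\]
\end{cor}

\begin{rmk}
For a given $q$, we use~\eqref{eq:Leonov} only through the inequality $(q-1)\chi^u(\mu)/\chi^s(\mu)<q(1-\alpha)/\beta$. This always holds for $q$ near $1$. The proof gives no rate of convergence in Theorem~\ref{thm:main}, and we make no claim for $q\le1$.
\end{rmk}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Fix $q>1$. The inducing scheme is built in Subsection~\ref{sec:induce}. In Subsection~\ref{sec:gap}, we show that each individual orbit makes an exponentially small contribution to~\eqref{eq:sq} at $s=s_q$. Together these lead to a renewal theorem in Subsection~\ref{sec:renewal}. Subsection~\ref{sec:upper} contains upper bounds that remain valid near the equilibrium, and in Subsection~\ref{sec:local} we compute the mass of a small ball and pass to the limit.

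We start with three consequences of the assumptions. Let $\gamma=-\log\partial_yg$ and $\ell(x)=1+|\log|x||$. Since $DZ_t$ preserves both $G$ and $E^s$,
\begin{equation}\label{eq:dict}
\log J_{h_n}=\log(f^n)'+O(1),\qquad \tau_{h_n}=\gamma_n+O(1)\qquad\text{on $\Lambda\cap\Sigma$.}
\end{equation}
By~\eqref{eq:SH} and~(iii), it follows that $h\asymp\ell$, and that $\log(f^n)'\ge c_0\ell_n-C$ on $I$ for some $c_0>0$.

Second, $f(0,1)\supset(-1,0]$ and $f(-1,0)\supset[0,1)$. So by~(iv), for every open interval $U\subset I$,
\begin{equation}\label{eq:leo}
f^nU\cup f^{n+1}U\supset(-1,1)\quad\text{for all large $n$.}
\end{equation}

Third, (ii) implies that the images of horizontal lines under $P^k$ have uniformly bounded slope. Suppose that $f^n$ is continuous on an interval $U$. Let $z=(x,y)$ and $z'=(x',y')$ with $x,x'\in U$, and set $d_k=|f^kx-f^kx'|$. Then by~(iii), for $\phi\in\{\log f',\gamma,\ell\}$ and $0\le k<n$,
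\begin{equation}\label{eq:dist0}
|\phi(P^kz)-\phi(P^kz')|\ll\frac{d_k}{\dist(f^kU,0)}+\big(d_k+\lambda_0^{-k}|y-y'|\big)^\eta.
\end{equation}

\subsection{An inducing scheme with few branches}
\label{sec:induce}

Call $x\in I$ \emph{regular} if $f^kx\ne0$ for all $k\ge0$. For such $x$, let $I_n(x)$ be the largest open interval in $(-a,a)$ containing $x$ on which $f^n$ is defined and continuous. Then $|I_n(x)|\ll\lambda_0^{-n}$. Let $\eps_1\in(0,c_0/2]$ be arbitrary, set $\delta=\min\{\eps_1/4,\eta,1/4\}$, and let $N$ be a large integer. We use the following variant of hyperbolic times~\cite{ABV00}.

\begin{defn}
An interval $U$ is \emph{safe} if $|U|^{1-\delta}\le\dist(U,0)$. An integer $n\ge1$ is \emph{good} for $x$ if $I_{n-k+N}(f^kx)$ is safe for $0\le k<n$. Let $R(x)\le\infty$ be the first good time, and let $F=f^R$.
\end{defn}

Whether $n$ is good depends only on $I_{n+N}(x)$.

\begin{prop}\label{prop:good}
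Suppose that $n$ is good for $x$.
\begin{itemize}
\item[(a)] $f^k$ maps $I_{n+N}(x)$ onto $I_{n-k+N}(f^kx)$ for $0\le k\le n$.
\item[(b)] $n+m$ is good for $x$ if and only if $m$ is good for $f^nx$. Hence the good times are exactly the return times of the iterates of $F$.
\item[(c)] Let $z_i=(x_i,y_i)\in I_{n+N}(x)\times[-1,1]$ and $\phi\in\{\log f',\gamma,\ell\}$. For $0\le k<n$,
\[
|\phi(P^kz_1)-\phi(P^kz_2)|\ll\big(\lambda_0^{-(n-k)}|f^nx_1-f^nx_2|+\lambda_0^{-k}|y_1-y_2|\big)^\delta.
\]
\end{itemize}
\end{prop}

\begin{proof}
For $m\ge N$, the interval $I_{m+1}(x)$ is too short to reach $\pm a$. So each of its endpoints is mapped to $0$ by some $f^k$ with $k\le m$. If the interval is safe, then $k\ge1$ and hence $fI_{m+1}(x)=I_m(fx)$. This gives~(a). Part~(b) holds because subintervals of safe intervals are safe. For~(c), safety bounds the first term in~\eqref{eq:dist0} by $d_k^\delta$, and $d_k\ll\lambda_0^{-(n-k)}d_n$.
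\end{proof}

\begin{lemma}\label{lem:count}
For $N$ sufficiently large,
\[
\sum_{n\ge0}\sum_U\sup\big\{e^{-\eps_1\ell_n(x)}:x\in U\cap I\text{ regular},\ R(x)>n\big\}\le2,
\]
where $U$ runs over the intervals of the form $I_n(x)$, and $\sup\emptyset=0$.
\end{lemma}

\begin{proof}
Suppose that $R(x)>n\ge1$. Then $I_{n-k+N}(f^kx)$ is unsafe for some $k<n$. If $k\ge1$, repeat the argument with $k$ in place of $n$. In this way, $[0,n)$ is divided into blocks $[k,k+l)$ for which $V=I_{l+N}(f^kx)$ is unsafe. Label such a block by $(i,l,V)$, where $i$ is the integer part of $-\log|f^kx|$. The sequence of labels determines $n$ and $I_n(x)$, and $\ell_n(x)$ is at least the sum of the numbers $i$.

For each label, $e^{-i-1}\le\dist(V,0)+|V|\le2|V|^{1-\delta}$. Hence
\[
e^{-(1+2\delta)i}\ll|V|\ll\lambda_0^{-(l+N)},
\]
and in particular $l+N\le C(i+1)$. For fixed $i$ and $l$, the possible intervals $V$ are disjoint and meet $[-e^{-i},e^{-i}]$, so there are $O(e^{2\delta i})$ of them. None of these constants depends on $N$. Therefore
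\[
\sum_{(i,l,V)}e^{-\eps_1i}\le C\sum_{i\ge N/C-1}(i+1)e^{-\eps_1i/2}\le\tfrac12
\]
for $N$ large. Now sum over the number of blocks.
\end{proof}

Fix such an $N$. Since $(f^n)'\gg e^{c_0\ell_n}$ and $\ell_n\ge n$, the lemma gives
\begin{equation}\label{eq:tail}
\sum_{x'\in I:\ f^nx'=x,\ R(x')>n}\frac1{(f^n)'(x')}\ll e^{-c_0n/2}
\end{equation}
uniformly in regular $x$. In particular, $R<\infty$ almost everywhere.

Call the intervals $I_N(x)$ that are contained in $I$ \emph{cells}. By Proposition~\ref{prop:good}(a), each cell is divided modulo zero into intervals that $F$ maps onto cells. Choose a minimal nonempty family of cells that is closed under $F$. Let $Y$ be its union, and let $Y_j$, $j\ge1$, be the domains of the branches of $F|Y$. Then $F:Y\to Y$ is an irreducible Markov map with finitely many images and H\"older distortion. So it has an invariant density $\rho_Y\asymp1$ which is continuous on each cell, see~\cite{AD01,MU03}.

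Let $\sigma:\Omega\to\Omega$ be the associated two-sided Markov shift on the symbols $j$, with invariant probability measure $\PP$ determined by $\rho_Y$. There is a continuous coding map
\[
\pi:\Omega\to\Lambda\cap\Sigma,\qquad\pi\omega=(x(\omega),y(\omega)),\qquad\pi\circ\sigma=P^R\circ\pi.
\]
The closure of a safe interval avoids $0$. Hence every $x(\omega)$ is regular, lies in the open interval $Y_{\omega_0}$, and determines $(\omega_k)_{k\ge0}$. Define
\[
\psi=\log F'\circ\pi,\qquad\varphi=\gamma_R\circ\pi,\qquad H=h_R\circ\pi,\qquad H_j=\inf\nolimits_{\{\omega_0=j\}}H.
\]
By Proposition~\ref{prop:good}(c), $\psi$ and $\varphi$ are H\"older in a symbolic metric, uniformly on the sets $\{\omega_0=j\}$, and $H\asymp H_j$ on these sets. A cylinder of length $n$ has measure $\asymp e^{-\psi_n}$. Each $I_n(x)$ contains at most $2^{N+1}$ of the $Y_j$ with $R=n+1$, so by Lemma~\ref{lem:count},
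\begin{equation}\label{eq:few}
\textstyle\sum_je^{-C_0\eps_1H_j}<\infty,
\end{equation}
where $C_0=\sup\ell/h$ is independent of $\eps_1$.

Let $\Omega^H=\{(\omega,t):0\le t<H(\omega)\}$ and $p(\omega,t)=Z_t\pi\omega$. By uniqueness of $\nu$,
\[
\mu=\bar H^{-1}p_*(\PP\times dt),\qquad\bar H=\textstyle\int H\,d\PP.
\]

\begin{prop}\label{prop:fibre}
The density $\rho$ is bounded, and is bounded away from zero near each point of $(-1,1)$. There is a countable set $\cN$ and a weakly continuous family of measures $\nu_x$, $x\in I\setminus\cN$, such that $d\nu=d\nu_x(y)\,dx$. If $x(\omega)\notin\cN$, then $y(\omega)$ lies in the support of $\nu_{x(\omega)}$.
\end{prop}

\begin{proof}
Up to a constant factor,
\[
\rho(x)=\sum_{n\ge0}\ \sum_{x'\in Y:\ f^nx'=x,\ R(x')>n}\frac{\rho_Y(x')}{(f^n)'(x')}.
\]
The set $Y\cap\{R>n\}$ agrees with a finite union of intervals off a countable set, so each term has a version with finitely many discontinuities. The series converges uniformly by~\eqref{eq:tail}. Hence $\rho$ is bounded, is continuous off a countable set, and satisfies $\rho\gg1$ on $Y$. The local lower bound follows from invariance and~\eqref{eq:leo}.

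Let $\cN$ be a countable set, closed under images and preimages, that contains $0$, $\pm1$ and the discontinuities of $\rho$. By continuity, $\rho(x)=\sum_{fx'=x}\rho(x')/f'(x')$ for all $x\in I\setminus\cN$. It follows from~(ii) that the weakly continuous families
\[
\sum_{x'\in I:\ f^nx'=x}\frac{\rho(x')}{(f^n)'(x')}\,\delta_{g^{(n)}(x',0)},\qquad x\in I\setminus\cN,
\]
converge as $n\to\infty$, uniformly in $x$, when tested on a Lipschitz function. Let $\nu_x$ be the limit. These families disintegrate $P^n_*(\rho\,dx\times\delta_0)$, which converges to $\nu$. Finally, $\nu_{x(\omega)}$ gives mass at least $\rho(x(\sigma^{-k}\omega))e^{-\psi_k(\sigma^{-k}\omega)}>0$ to an interval of length $O(\lambda_0^{-k})$ containing $y(\omega)$.
\end{proof}

\subsection{Weights of orbit segments}
\label{sec:gap}

The construction of a free family of inverse branches in the next proof is adapted from~\cite{IR12,LR14}.

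\begin{lemma}\label{lem:gap}
There exist $s'>s_q$ and $\theta>0$ such that $J_t^{-q}e^{s'\tau_t}\ll e^{-\theta t}$ on $\Lambda$ for $t\ge0$.
\end{lemma}

\begin{proof}
Let $s_*$ be the minimum of $q\chi^u(m)/\chi^s(m)$ over invariant probability measures on $\Lambda$, and let $m$ be an ergodic minimiser. If $s'<s_*$, then the continuous additive cocycle $s'\tau_t-q\log J_t$ has negative mean for every invariant measure, and so is bounded above by $C-\theta t$. Thus we must show that $s_q<s_*$.

By Jensen's inequality, $s_q\le(q-1)\chi^u(\mu)/\chi^s(\mu)$. If $m=\delta_0$, the result follows from~\eqref{eq:Leonov}. Otherwise, $m$ is the suspension of an ergodic $P$-invariant probability measure $m'$ with $\ell\in L^1(m')$. By~\eqref{eq:dict}, the function $\phi=s_*\gamma-q\log f'$ satisfies $\int\phi\,dm'=0$.

For $m'$-almost every $z=(x,y)$, we have $x\in(-1,1)$, and the first coordinate of $P^{-n}z$ has modulus at least $c(z)\lambda_0^{-n/2}$ for all $n$. By~(ii) and~\eqref{eq:dist0}, there exists $\eps(z)>0$ such that the inverse branch of $f^n$ along the backward orbit of $z$ is defined on the $\eps(z)$-neighbourhood of $x$ for all $n$. Moreover, $\phi_n$ varies by at most $C$ on the vertical strip over the image of this branch. Choose a set $B$ of positive measure on which $\eps(z)$ is bounded below, and a point $x_*\in(-1,1)$ in the support of the projection of $m'|B$. Let $V\subset I$ be an open interval around $x_*$ with $|V|<\inf_B\eps$ and $\rho\gg1$ on $V$.

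Applying~\eqref{eq:leo} to three disjoint subintervals of $V$, we find two points of $V$ that are mapped to $x_*$ by the same iterate $f^l$. Hence there are a neighbourhood $V'\subset V$ of $x_*$ and distinct inverse branches $\xi,\xi':V'\to V$ of $f^l$, over whose images $\phi_l$ is bounded.

By Atkinson's theorem~\cite{Atkinson76}, almost every point $z$ of a set of positive $m'$-measure has infinitely many backward returns $P^{-n}z$ to that set with $|\phi_n(P^{-n}z)|\le1$. Apply this to the part of $B$ lying over a small neighbourhood of $x_*$. We obtain a point $z$ and such times $n_1<n_2<\cdots$, with $n_{i+1}>n_i+l$, for which the inverse branch of $f^{n_i}$ along the backward orbit of $z$ maps $V$ into $V'$. Follow this branch by one of $\xi,\xi'$, chosen to differ from the next $l$ steps of the backward itinerary of $z$. The result is an inverse branch $\xi_i:V\to V$ of $f^{n_i+l}$ such that $e^{\phi_{n_i+l}}\ge c$ over $\xi_iV$, with $c$ independent of $i$. None of the backward itineraries of the $\xi_i$ is a prefix of another. So distinct compositions of the $\xi_i$ are distinct inverse branches, and those of the same order have disjoint images.

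Take $k>2/c$. For some $s<s_*$ close to $s_*$, we have
\[
\sum_{i=1}^k\ \inf_{\xi_iV\times[-1,1]}\ \big((f^{n_i+l})'\big)^{-q}e^{s\gamma_{n_i+l}}\ge1.
\]
Summing over all compositions of $\xi_1,\dots,\xi_k$ and changing variables,
\[
\sum_n\int\big((f^n)'\big)^{1-q}e^{s\gamma_n}\,d\nu=\infty.
\]
By~\eqref{eq:dict} and since $\inf h>0$, the integral in~\eqref{eq:sq} diverges. Hence $s_q\le s<s_*$.
\end{proof}

Shrink $\theta$ so that also $J_t^{-1}\ll e^{-\theta t}$. We now fix the inducing scheme, taking $\eps_1\le\theta/(2C_0)$. By~\eqref{eq:few},
\[
w_j=H_j^2e^{-\theta H_j}\quad\text{satisfies}\quad\textstyle\sum_jw_j<\infty.
\]

A fibre $\{\omega\}\times[0,H(\omega))$ of $\Omega^H$ is called a \emph{lap} with symbol $\omega_0$. Each orbit segment of the suspension flow on $\Omega^H$ projects to a segment in $\Lambda$, and so has values $J$ and $\tau$. For $s\in[0,s']$, define its \emph{weight} to be $W=J^{1-q}e^{s\tau}$. Weights multiply under concatenation. A complete lap with symbol $j$ has $J^{-1}\asymp|Y_j|$. Applying Lemma~\ref{lem:gap} on a subsegment and the bound $J_t^{-1}\ll e^{-\theta t}$ on the rest of the lap, we obtain
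\begin{equation}\label{eq:partial}
|Y_j|\,W\ll e^{-\theta H_j}\quad\text{for every segment inside a lap with symbol $j$.}
\end{equation}

As in continuous time operator renewal theory~\cite{MPT22,MT17}, any other segment is split into three parts: the end of a lap with symbol $i$, then $n\ge0$ complete laps spelling a word $\mathbf a$, then the start of a lap with symbol $j$. Since $\PP[i\mathbf aj]\ll|Y_i||Y_j|\PP[\mathbf a]$, it follows from~\eqref{eq:dict} and~\eqref{eq:partial} that
\begin{equation}\label{eq:three}
\PP[i\mathbf aj]\,W\ll e^{-\theta(H_i+H_j)}\int_{[\mathbf a]}e^{-(q-1)\psi_n+s\varphi_n}\,d\PP.
\end{equation}

\begin{prop}\label{prop:series}
Let $s\in[0,s']$. The integral in~\eqref{eq:sq} is finite if and only if $\sum_n\int e^{-(q-1)\psi_n+s\varphi_n}\,d\PP<\infty$.
\end{prop}

\begin{proof}
The integral in~\eqref{eq:sq} is the integral of $W$ over all segments. Segments inside one lap contribute $O(\sum_jw_j)$ by~\eqref{eq:partial}. By~\eqref{eq:three}, the others contribute at most $C(\sum_jw_j)^2$ times the series. For the converse, keep only the segments whose two endpoints lie within time $\inf h$ of the start of their laps.
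\end{proof}

\subsection{Renewal theorem}
\label{sec:renewal}

We first remove the dependence of $\gamma$ on $y$ by Sinai's method~\cite{Sinai72}. For regular $x$, let
\[
b(x,y)=\sum_{k\ge0}\big\{\gamma(P^k(x,y))-\gamma(P^k(x,0))\big\},\qquad
\bar\gamma(x)=\gamma(x,0)+b(P(x,0)).
\]
The logarithmic singularities cancel in each term, and the $k$th term is $O(\lambda_0^{-\eta k})$. So $b$ is bounded and continuous on its domain, and $\gamma=\bar\gamma+b-b\circ P$. By~(ii), $P$ extends continuously to each closed half of $\Sigma$. Hence each term of $b(P(x,0))$ has one-sided limits everywhere, and by uniform convergence,
\begin{equation}\label{eq:regulated}
\text{$\bar\gamma(x)+\beta\log|x|$ has finite one-sided limits at every point of $I$.}
\end{equation}
Let $\bar\varphi=\bar\gamma_R\circ\pi$. This is a function on the one-sided shift $\Omega^+$, and it is uniformly H\"older on the sets $\{\omega_0=j\}$ by Proposition~\ref{prop:good}(c).

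The next proof uses the logarithmic singularity of $\gamma$ in the way that~\cite{LMP05} uses that of $h$.

\begin{prop}\label{prop:nonlattice}
If $t\ne0$, then there is no continuous $v:\Omega^+\to S^1$ such that $e^{it\bar\varphi}=v\circ\sigma/v$.
\end{prop}

\begin{proof}
Suppose that $v$ exists. Regard it as a function on the full measure set $Y'\subset Y$ of regular points with infinitely many good times. If $x$ is regular and $k$ is fixed, then $I_m(f^kx)$ is safe for all large $m$. Hence if $f^{n_1}x_1=f^{n_2}x_2$ and $m$ is large, then $n_1+m$ is good for $x_1$ if and only if $n_2+m$ is good for $x_2$. For $x_1,x_2\in Y'$, it follows from Proposition~\ref{prop:good}(b) that
\[
v(x_1)e^{it\bar\gamma_{n_1}(x_1)}=v(x_2)e^{it\bar\gamma_{n_2}(x_2)}.
\]
So $v$ extends to the dense set $I'=\bigcup_nf^nY'$, and $v\circ f=e^{it\bar\gamma}v$ there. The same observation shows that every point of $Y$ with an iterate in $I'$ belongs to $Y'$.

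Given $\eps>0$, choose a cylinder of $F$ on which $v$ varies by at most $\eps$. This is an interval. By~\eqref{eq:leo}, any $x_0\in(-1,1)$ equals $f^nx_1$ for some $x_1$ in its interior, with $f^n$ a local diffeomorphism at $x_1$. By~\eqref{eq:regulated}, $\bar\gamma_n$ has one-sided limits at $x_1$. Hence the oscillation of $v$ at $x_0$ from either side is at most $\eps$. Thus $v$ has one-sided limits along $I'$ at every point of $(-1,1)$.

Now let $x\downarrow0$ in $I'$. Then $f^2x\downarrow f(-1)\in(-1,1)$, so $e^{it\bar\gamma_2(x)}=v(f^2x)/v(x)$ converges. But $\bar\gamma_2(x)+\beta\log x$ also converges, by~\eqref{eq:regulated}. This is impossible for $t\neq0$.
\end{proof}

From now on, $s=s_q$. For $T\in\R$, define a measure $\cU_T$ on $\Omega\times\Omega\times\R$ by
\[
\cU_T(A)=\sum_{n\ge0}\int1_A\big(\omega,\sigma^n\omega,\varphi_n(\omega)-T\big)\,e^{-(q-1)\psi_n(\omega)+s\varphi_n(\omega)}\,d\PP(\omega).
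\]

\begin{lemma}\label{lem:renewal}
There is a finite nonzero measure $\Pi$ on $\Omega\times\Omega$ such that
\begin{itemize}
\item[(a)] $\sup_T\cU_T(\Omega\times\Omega\times[0,1])<\infty$;
\item[(b)] $\cU_T\to\Pi\times du$ weakly on $\Omega\times\Omega\times[u_1,u_2]$ as $T\to\infty$, for all $u_1<u_2$;
\item[(c)] $x(\omega)\notin\cN$ for $\Pi$-almost every $(\omega,\omega')$.
\end{itemize}
\end{lemma}

\begin{proof}
We follow the method of~\cite{Lalley89}. Let $\mathcal L$ be the transfer operator of $(\Omega^+,\sigma,\PP)$, acting on bounded H\"older functions, and define
\[
\hR(z)v=\mathcal L\big(e^{-(q-1)\psi+z\bar\varphi}v\big),\qquad\operatorname{Re}z<s'.
\]
The $j$th branch has weight $O(e^{-\theta H_j})$ by~\eqref{eq:partial}, so $\hR$ is analytic. We use the complex Ruelle--Perron--Frobenius theorem for summable H\"older potentials on finitely irreducible shifts, see~\cite{KK17,MU03}. It gives the following for real $z<s'$. The spectral radius $\lambda(z)$ of $\hR(z)$ is a simple isolated eigenvalue, with an eigenfunction $\asymp1$ and an eigenmeasure that has the Gibbs property. The derivative of $\log\lambda$ is the mean of $\bar\varphi$ for the invariant Gibbs measure, and so is positive here. For real $t$, the operator $\hR(z+it)$ has spectral radius at most $\lambda(z)$, and has $\lambda(z)$ in its spectrum only if $e^{it\bar\varphi}$ is a continuous coboundary.

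By Proposition~\ref{prop:series} and since $s<s'$, we have $\lambda(s)=1$. By Proposition~\ref{prop:nonlattice}, $(I-\hR(s-z))^{-1}$ is analytic on a neighbourhood of $\{\operatorname{Re}z\ge0\}$ apart from a simple pole at $0$. Let $v,v'\ge0$ be bounded and H\"older on $\Omega^+$, and consider the measure
\[
U=\sum_{n\ge0}(\bar\varphi_n)_*\big(v\cdot v'\circ\sigma^n\cdot e^{-(q-1)\psi_n+s\bar\varphi_n}\,\PP\big),
\]
which is supported in a half-line $[-C,\infty)$. For $\operatorname{Re}z>0$,
\[
\int e^{-zu}\,dU(u)=\int v'\,(I-\hR(s-z))^{-1}v\,d\PP.
\]
The residue at $0$ is $m_-(v)m_+(v')$, where $m_-$ is the eigenmeasure of $\hR(s)$ and $m_+\asymp\PP$. By the Wiener--Ikehara theorem, $e^{-T}\int_{-\infty}^Te^u\,dU(u)\to m_-(v)m_+(v')$. Equivalently, $U(T+\cdot)\to m_-(v)m_+(v')\,du$ on bounded intervals.

Let $\bar\cU_T$ be defined like $\cU_T$ with $\bar\varphi$ in place of $\varphi$. We have proved~(a) for $\bar\cU_T$, and also that its projection to $\Omega^+\times\Omega^+\times\R$ converges to $m_-\times m_+\times du$. Let $A,A'$ be cylinders on the coordinates $-k,\dots,k$. The substitution $\omega=\sigma^k\tilde\omega$ turns the conditions $\omega\in A$, $\sigma^n\omega\in A'$ into one-sided conditions on $\tilde\omega$ and $\sigma^n\tilde\omega$. On this set, it changes $\psi_n$ and $\bar\varphi_n$ by bounded continuous functions of $(\tilde\omega,\sigma^n\tilde\omega)\in\Omega^+\times\Omega^+$. Hence $\bar\cU_T(A\times A'\times[u_1,u_2])$ converges.

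Next we check tightness of the negative coordinates. For $u$ in a bounded interval, the Gibbs property and~(a) show that $\{\omega_{-k}=j\}$ has mass $O(|Y_j|)$. Fixing the last $k$ laps and applying~(a) to the preceding ones shows that $\{\omega'_{-k}=j\}$ has mass at most $C_ke^{-\theta H_j}$. Here we ignore the terms $n<k$, whose total mass tends to zero. So $\bar\cU_T$ converges weakly. Being a limit of translates, the limit is invariant under translation in $u$.

Since $\varphi_n-\bar\varphi_n=b(\pi\omega)-b(\pi\sigma^n\omega)$ with $b\circ\pi$ bounded and continuous, (a) and~(b) follow. The one-sided marginal of $\Pi$ is equivalent to $m_-\times m_+$. By the Gibbs property and Lemma~\ref{lem:gap}, cylinders of length $n$ have $m_-$-measure $O(e^{-cn})$. So $m_-$ has no atoms, and this proves~(c).
\end{proof}

\subsection{Upper bounds}
\label{sec:upper}

\begin{prop}\label{prop:chart}
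Each point of $\Lambda$ lies in a $C^1$ chart $(\xi,y)\in\R^2\times\R$ for the stable foliation in which $d\mu=d\mu_\xi(y)\,d\xi$, where the measures $\mu_\xi$ have uniformly bounded mass.
\end{prop}

\begin{proof}
In flow box coordinates $(x,y,t)$ near $\Lambda\cap\Sigma$, we have $d\mu=\bar h^{-1}d\nu_x(y)\,dx\,dt$. Stable leaves are the level sets of $\xi=(x,t-t_0(x,y))$ for a $C^1$ function $t_0$. So the statement holds on $\Lambda\cap\Sigma$ by Proposition~\ref{prop:fibre}. By invariance, it holds on $\Lambda\setminus\{0\}$. Since $\mu\{0\}=0$, the disintegration also exists near $0$, and it remains to bound the mass there.

Divide $\mu_\xi$ by the area in $\R^3/E^s$ of the parallelogram spanned by $\partial_{\xi_1},\partial_{\xi_2}$. This defines a measure $\mu^s$ on almost every leaf, independent of the chart. By invariance of $\mu$, for subsets $A$ of almost every leaf,
\begin{equation}\label{eq:leaf}
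\mu^s(Z_kA)=\int_AJ_k^{-1}\,d\mu^s,\qquad k=1,2,\dots
\end{equation}
Take small chart boxes $V\subset V_1$ around $0$ with $Z_{-t}V\subset V_1$ for $t\in[0,1]$. By compactness, each plaque of $V_1$ has mass at most $C$ outside $V$. By ergodicity, almost every $p\in V$ has a least $k\ge1$ with $Z_{-k}p\notin V$. The points of a given plaque of $V$ with a given $k$ are mapped by $Z_{-k}$ into a single plaque of $V_1$. So by~\eqref{eq:leaf}, the mass of a plaque of $V$ is at most $C\sum_k\sup_\Lambda J_k^{-1}<\infty$.
\end{proof}

Write $\mu^s(p,r)$ for the $\mu^s$-measure of the ball of radius $r$ around $p$ in its stable leaf.

\begin{cor}\label{cor:leaf}
Let $L\ge0$. For small $r$ and $\mu$-almost every $p$, we have $\mu^s(p,r)\le C_LJ^{-1}$ for every orbit segment that ends at $p$ and satisfies $\tau\le\log(1/r)+L$.
\end{cor}

\begin{proof}
The cocycles $\tau_k$ and $\log J_k$ are H\"older, so they have bounded distortion along local stable leaves. Shorten the segment by a bounded amount, depending on $L$, to an integer duration $k\ge0$ for which $Z_{-k}$ maps the ball into a single plaque of a fixed finite atlas. Now apply~\eqref{eq:leaf} and Proposition~\ref{prop:chart}.
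\end{proof}

Fix a continuous $\Phi:\Lambda\times\R^3\to[0,\infty)$ with compact support, and let
\[
\cK_r(p)=\int\Phi\Big(p,\frac{p'-p}r\Big)\,d\mu(p').
\]
For $E\subset\Omega^H$, with $p=p(\omega,t)$ and $C_1$ a large constant, define
\[
\cI_r(E)=r^{-2(q-1)-s}\!\int_E\cK_r(p)^{q-1}\,d\PP\,dt,\qquad
\cM_r(E)=r^{-s}\!\int_E\mu^s(p,C_1r)^{q-1}\,d\PP\,dt.
\]
Our aim is to show that $\cI_r(\Omega^H)$ converges.

\begin{prop}\label{prop:Holder}
$\cI_r(E)\ll\cM_r(E)^{1/q}\,\cM_r(\Omega^H)^{1-1/q}$.
\end{prop}

\begin{proof}
Let $\mu'=\bar H^{-1}p_*(\PP\times dt|E)\le\mu$, and partition $\R^3$ into cubes $Q$ of side $r$. On $Q$, the function $\cK_r$ is at most $C$ times the measure of boundedly many neighbouring cubes. By H\"older's inequality,
\[
\int\cK_r^{q-1}\,d\mu'\ll\Big(\sum_Q\mu'(Q)^q\Big)^{1/q}\Big(\sum_Q\mu(Q)^q\Big)^{1-1/q}.
\]
In a chart, $Q$ projects to a set of $\xi$ of area $O(r^2)$. So by Jensen's inequality,
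\[
\mu'(Q)^q\ll r^{2(q-1)}\int\mu'_\xi(Q)^q\,d\xi\ll r^{2(q-1)}\int_Q\mu^s(p,C_1r)^{q-1}\,d\mu'(p).
\]
The same holds for $\mu$, and the result follows on summing over $Q$.
\end{proof}

\begin{prop}\label{prop:tight}
Let $L\ge0$. Let $E_{ij}\subset\Omega^H$ consist of the endpoints of segments that start in a lap with symbol $i$, end in a lap with symbol $j$, and satisfy $|\tau-\log(1/r)|\le L$. Then for small $r$,
\[
\cM_r(E_{ij})\le C_L\big(w_iw_j+1_{\{i=j\}}w_j\big).
\]
In particular, $\cM_r(\Omega^H)\ll1$ and $\cI_r(E)\ll\cM_r(E)^{1/q}$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:leaf}, $r^{-s}\mu^s(p,C_1r)^{q-1}\le C_LW$, where $W$ is the weight of the segment. The variable $t$ ranges over an interval of length $O(H_j)$. So segments inside one lap contribute at most $C_Lw_j$, by~\eqref{eq:partial}. For the others, use~\eqref{eq:three}. On the cylinders $[\mathbf a]$ that occur, $\varphi_n$ lies in a fixed interval of length $C_L(H_i+H_j)$. By Lemma~\ref{lem:renewal}(a), the integrals in~\eqref{eq:three} therefore add up to at most $C_L(H_i+H_j)$. This gives the bound $C_Lw_iw_j$. For the last statement, note that the $E_{ij}$ cover $\Omega^H$ already when $L=0$.
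\end{proof}

\subsection{The mass of a small ball}
\label{sec:local}

Given $\omega,\omega'\in\Omega$ and $t\ge0$, set $p=Z_t\pi\omega'$. Let $A$ be the derivative of $(x,y,t')\mapsto Z_{t+t'}(x,y)$ at $(\pi\omega',0)$, and let $\zeta$ be the slope of $E^{cu}\cap T\Sigma$ at $\pi\omega'$. These slopes are uniformly bounded. Define
\[
\Gamma_\omega(y)=\int_{y(\omega)}^ye^{b(\pi\omega)-b(x(\omega),y')}\,dy'.
\]
For $L>0$ and $x(\omega)\notin\cN$, let
\begin{equation}\label{eq:Theta}
\Theta(\omega,\omega',u,t)=\frac1{\bar h}\int\!\!\int_{\R^2}\Phi\big(p,A(\xi,\,\zeta\xi+e^{L-u}\Gamma_\omega(y),\,\xi')\big)\,d\xi\,d\xi'\,d\nu_{x(\omega)}(y).
\end{equation}

\begin{lemma}\label{lem:local}
Let $t_1>0$. The following holds for all sufficiently large $L$. Let $r\to0$ along a sequence and set $T=\log(1/r)-L$. Suppose that $\omega^r$, $n=n_r$ and $t^r\in[0,t_1]$ satisfy
\[
\big(\omega^r,\ \sigma^n\omega^r,\ \varphi_n(\omega^r)-T,\ t^r\big)\to(\omega,\omega',u,t),
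\]
where $u\le0$ and $x(\omega)\notin\cN$. Then
\[
r^{-2}e^{\psi_n(\omega^r)}\,\cK_r(Z_{t^r}\pi\sigma^n\omega^r)\to\Theta(\omega,\omega',u,t).
\]
\end{lemma}

\begin{proof}
Note that $n\to\infty$, since $\varphi_n(\omega^r)\to\infty$. Write $z^r=\pi\sigma^n\omega^r$. Near $Z_{t^r}z^r$, the measure $\mu$ is the image of $\bar h^{-1}\nu\times dt'$ under $(z,t')\mapsto Z_{t^r+t'}z$. Put $z=z^r+rv$ and $t'=r\xi'$. Then the integrand of $\cK_r$ converges uniformly to $\Phi(p,A(v,\xi'))$. It vanishes unless $|v|,|\xi'|\le M_0$, where $M_0$ depends only on $t_1$ and $\Phi$.

Let $U$ be the domain of the branch $F^n=f^m$ that contains $x(\omega^r)$. The cell $f^mU$ contains $x(\omega')$ in its interior. So for small $r$ and $|\xi|\le M_0$, there exists $x_\xi\in U$ with $f^mx_\xi=x(\sigma^n\omega^r)+r\xi$. By Proposition~\ref{prop:good}(c) and the definition of $b$, uniformly in $\xi$ and $y$,
\begin{align*}
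(f^m)'(x_\xi)&=e^{\psi_n(\omega^r)}(1+o(1)),\\
\partial_yg^{(m)}(x_\xi,y)&=e^{-\varphi_n(\omega^r)}(\Gamma_\omega'(y)+o(1))=re^{L-u}(\Gamma_\omega'(y)+o(1)).
\end{align*}

The slope of the curve $\xi\mapsto P^m(x_\xi,y(\omega^r))$ converges uniformly to $\zeta$. Indeed, fix $k$. The points $P^{m-k}(x_\xi,y(\omega^r))$ converge to $P^{-k}\pi\omega'$, where $DP^k$ is continuous. The slopes at these points are bounded, and $DP^k$ contracts differences of slopes by a factor $O(\lambda_0^{-2k})$. The claim follows on letting $k\to\infty$. Altogether,
\[
P^m(x_\xi,y)=z^r+r\big(\xi,\ \zeta\xi+e^{L-u}\Gamma_\omega(y)\big)+o(r).
\]

Since $y(\omega)$ is bounded away from $\pm1$ and $b$ is bounded, $\pm\Gamma_\omega(\pm1)\ge c$. Choose $L$ so that $ce^L>(1+\sup|\zeta|)M_0$. Then $P^m(U\times[-1,1])$ contains the disk of radius $M_0r$ around $z^r$. The map $P$ is injective and preserves $\nu$, so on this disk $\nu$ is the image under $P^m$ of $\nu|(U\times[-1,1])$. Hence we may integrate in the variables $(\xi,y,\xi')$, with
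\[
d\nu\,dt'=r^2e^{-\psi_n(\omega^r)}(1+o(1))\,d\nu_{x_\xi}(y)\,d\xi\,d\xi'.
\]
Finally, $x_\xi\to x(\omega)$, so $\nu_{x_\xi}\to\nu_{x(\omega)}$ for almost every $\xi$ by Proposition~\ref{prop:fibre}. The result follows by bounded convergence.
\end{proof}

\begin{lemma}\label{lem:limit}
The limit
\[
\mathcal C(\Phi)=\lim_{r\to0}r^{-(q-1)D_q}\int\cK_r^{q-1}\,d\mu
\]
exists and is finite. It is positive if $\Phi(p,0)>0$ for all $p\in\Lambda$. It depends on $\Phi$ only through the integrals of $\Phi(p,\cdot)$ over planes parallel to $E^{cu}_p$.
\end{lemma}

\begin{proof}
The quantity in question is $\bar H^{-1}\cI_r(\Omega^H)$. Points of $\Omega^H$ are now denoted $(\omega',t)$. Let $\eps>0$. We discard three sets, on each of which $\limsup_{r\to0}\cI_r\le\eps$.

By Proposition~\ref{prop:tight}, we can choose $K$ so that $\{\omega_0'>K\}$ is such a set. On its complement, $t$ is bounded by some $t_1$. Choose $L$ as in Lemma~\ref{lem:local} and set $T=\log(1/r)-L$. Let $n$ be the largest integer with $\varphi_n(\sigma^{-n}\omega')\le T$, and write $\omega=\sigma^{-n}\omega'$ and $u=\varphi_n(\omega)-T$. This choice of $n$ is characterised by
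\[
-\varphi^*(\omega)<u\le0,\qquad\text{where}\quad\varphi^*(\omega)=\min_{k\ge1}\varphi_k(\sigma^{-k}\omega).
\]
The function $\varphi^*$ is continuous, since $\varphi_k\ge ck-C$.

By~\eqref{eq:dict}, some segment that starts in the lap over $\sigma^{-1}\omega$ and ends at $(\omega',t)$ has $|\tau-\log(1/r)|$ bounded in terms of $K$ and $L$. So by Proposition~\ref{prop:tight} again, we can choose $K'$ and discard $\{\omega'_0\le K,\ \omega_{-1}>K'\}$.

Let $E$ be the remaining set, and put $\Theta_r=r^{-2}e^{\psi_n(\omega)}\cK_r(Z_t\pi\omega')$. For given $r$, the triple $(\omega,\omega',u)$ determines $n$, because $\varphi$ has positive sum over every periodic orbit. So $\Theta_r$ is a function of $(\omega,\omega',u,t)$. Using invariance of $\PP$ and the identity $r^{-s}=e^{s\varphi_n}e^{s(L-u)}$, we obtain
\[
\cI_r(E)=\int_\cG e^{s(L-u)}\,\Theta_r^{q-1}\,d\cU_T\,dt,
\]
where
\[
\cG=\big\{\omega_{-1}\le K',\ \ \omega_0'\le K,\ \ -\varphi^*(\omega)<u\le0,\ \ 0\le t<H(\omega')\big\}.
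\]
The variables $u,t$ are bounded on $\cG$, and the boundary of $\cG$ is null for $\Pi\times du\times dt$. By Lemmas~\ref{lem:renewal} and~\ref{lem:local}, the extended continuous mapping theorem~\cite[Theorem~1.11.1]{VW96} applies. Thus the image of $(\cU_T\times dt)|\cG$ under $(u,\Theta_r)$ converges weakly to the image of $(\Pi\times du\times dt)|\cG$ under $(u,\Theta)$.

By Corollary~\ref{cor:leaf}, $\mu^s(p,C_1r)\ll e^{-\psi_n(\omega)}$ on $E$. Hence
\[
\cM_r(E\cap\{\Theta_r\ge M\})\ll(\cU_T\times dt)(\cG\cap\{\Theta_r\ge M\}),
\]
with a constant independent of $r$ and $M$. Since $\Theta$ is finite, we can choose $M$ so that $E\cap\{\Theta_r\ge M\}$ is our third discarded set. It follows that every limit point of $\cI_r(\Omega^H)$ is within $3\eps$ of the finite number
\begin{equation}\label{eq:approx}
\int_\cG e^{s(L-u)}\min\{\Theta,M\}^{q-1}\,d\Pi\,du\,dt.
\end{equation}
As $\eps$ is arbitrary, the limit exists.

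The map $A$ sends the plane $\{(\xi,\zeta\xi,\xi')\}$ onto $E^{cu}_p$. So two functions $\Phi$ with the same integrals over planes parallel to $E_p^{cu}$ have the same $\Theta$. Choosing $K,L,K',M$ to suit both functions, we get the same number~\eqref{eq:approx}. Hence they have the same limit.

Finally, suppose that $\Phi(\cdot,0)>0$. Then $\Theta>0$ almost everywhere, by Proposition~\ref{prop:fibre}. For each $\omega'$, the number of $n$ with $\varphi_n(\sigma^{-n}\omega')\in[T-1,T]$ is bounded. Therefore
\[
\cI_r(\Omega^H)\gg\int_{\{-1\le u\le0,\ 0\le t<\inf h\}}\min\{\Theta_r,1\}^{q-1}\,d\cU_T\,dt,
\]
and the right-hand side has a positive limit by the same convergence argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Write $d=(q-1)D_q$. Given $\eps>0$, choose $\Phi$ with $1_{\{|v|\le1\}}\le\Phi(p,v)\le1_{\{|v|<1+\eps\}}$. Then $\mathcal C(\Phi)\in(0,\infty)$ by Lemma~\ref{lem:limit}, and
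\[
\limsup_{r\to0}r^{-d}C_q(r)\le\mathcal C(\Phi)\le(1+\eps)^d\liminf_{r\to0}r^{-d}C_q(r).
\]
Now let $\eps\to0$.

(b) For $q=2$, the functional $\mathcal C$ is positive and linear, so it is a nonzero Radon measure on $\Lambda\times\R^3$. By Lemma~\ref{lem:limit}, it is obtained by integrating area on the planes $v+E^{cu}_p$ against a Radon measure $\mathcal C'$ on the line bundle $\R^3/E^{cu}$. Replacing $r$ by a constant multiple of $r$ shows that $\mathcal C$ is homogeneous of degree $D_2$ in $v$. So $\mathcal C'$ is homogeneous of degree $D_2-2>0$, and in particular it does not charge the zero section. Interchanging $p$ and $p'$, and using~(a) and uniform continuity of $\Phi$, shows that $\mathcal C'$ is invariant under $v\mapsto-v$. Hence $d\mathcal C'=|y|^{D_2-3}\,dy\,d\kappa(p)$ for a finite nonzero measure $\kappa$, where $|y|=\dist(v,E^{cu}_p)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Takens}]
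On $\Lambda\times\Lambda$, we have $\Delta\asymp|p'-p|$ and $\Delta=\|D\Psi(p)(p'-p)\|(1+o(1))$ uniformly as $|p'-p|\to0$. The set $\{(p,v):\|D\Psi(p)v\|<1\}$ is a bounded neighbourhood of the zero section. Its boundary is null for the limit measure in Theorem~\ref{thm:main}(b). So $C_\Psi(r)=(\mu\times\mu)(\Delta<r)$ is asymptotic to $c_\Psi r^{D_2}$, where $c_\Psi$ is the measure of this set. The conditional expectation equals $C_\Psi(r)^{-1}\int_0^rC_\Psi(u)\,u^{-1}du$, which therefore tends to $1/D_2$.
\end{proof}

\end{document}
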